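\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\arsh}{\operatorname{arcsinh}}
\newcommand{\cn}{\operatorname{cn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Area}{\mathrm{Area}}

\begin{document}

\title{The exact helicoid in $AdS_5$ and Reggeization at strong coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the minimal surface problem that governs eikonal quark-antiquark scattering in strongly coupled ${\cal N}=4$ SYM theory. The surface lies in Euclidean $AdS_5$ and is bounded by two straight Wilson lines at arbitrary angle and impact parameter. We obtain this generalized helicoid in closed form, as a dual conformal transform of the cusp solution, and prove that it is the only solution of disc topology with cusp-like ends. Its area, finite part included, is given by complete elliptic integrals and has an unambiguous continuation to Minkowski space. Below a critical rapidity the amplitude is a pure phase and comes from a real timelike worldsheet. Above it the amplitude is absorptive. At high energy it is reggeized, and we determine the scale of the logarithmic trajectory and the residue at order $\sqrt\lambda$.
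\end{abstract}

\section{Introduction}

High energy scattering at fixed momentum transfer is a natural testing ground for gauge theories at strong coupling. One expects amplitudes of the Regge form $s^{\alpha(t)}$, and one would like to derive both the trajectory and its residue. In the eikonal approximation a quark-antiquark amplitude is a correlator of two straight Wilson lines \cite{eik}, which can be continued from Euclidean space \cite{megg}. The AdS/CFT correspondence \cite{ads,wilson} turns this correlator into the area of a minimal surface bounded by two skew lines.

Janik and Peschanski \cite{JP} showed how Reggeization arises from this geometry (see also \cite{RSZ}). In confining backgrounds they replaced the surface by a flat-space helicoid near the horizon and found linear trajectories. That picture was later extended to include string fluctuations \cite{fluct}. In $AdS_5$ itself the surface was not available. They used a variational ansatz and estimated a branch cut contribution to its area. The result depended on the ultraviolet cut-off and on an undetermined integer, and the exact generalization of the helicoid was posed as an open problem.

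The closest later work is that of Giordano, Peschanski and Seki \cite{GPS}. They showed that the correlator is dominated by cusps at infinity, described by the solution of \cite{DGO}. This gave them the leading behaviour of the Regge trajectory, in agreement with the gluon amplitude of \cite{AM}, without knowledge of the surface. Intersecting lines were treated in \cite{munkler}, and two transversely separated cusps in \cite{soft}. On the Coulomb branch, dual conformal symmetry is known to identify the Regge trajectory with the cusp anomalous dimension \cite{henn}; for recent strong coupling studies of such open string amplitudes see \cite{coulomb}. To our knowledge, neither the surface spanned by two skew lines nor the finite part of its area has been found.

We give both here, for all angles and impact parameters. Our tool is T-duality \cite{KT,AM}, followed by a special conformal transformation and a second T-duality. This procedure was applied to Wilson loops by Dekel \cite{dekel}, who found that it generally moves the contour off the boundary of AdS. We observe that for the cusp, with a parameter transverse to its plane, the contour stays on the boundary and opens up into two skew lines. The argument can also be run backwards, and it then proves uniqueness.

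The paper is organized as follows. In section {\bf 2} we construct the surface, eq.~(\ref{hel}), and compute its area, eq.~(\ref{area}). Uniqueness is proved in section {\bf 3}. In section {\bf 4} we continue to Minkowski space and derive the Regge amplitude (\ref{regge}). The last section contains our conclusions and the questions left open.

\section{Wilson lines and minimal surfaces in $AdS_5$}

Let us first fix the observable. With the normalization of \cite{JP},
\begin{equation}\label{amp}
\frac1sA(s,t)=\frac{i}{2\pi}\int d^2l\;e^{iq\cdot l}\tilde A,
\qquad
\tilde A=\exp\Big(-\frac{\sqrt\lambda}{2\pi}\,\Area\Big),
\end{equation}
where $t=-q^2$, $L=|l|$ is the impact parameter and $\sqrt\lambda=1/\alpha'$ in units of the AdS radius. We consider the colour exchange amplitude. The lines are then joined at infinity into a single loop, and the surface is a disc.

The metric is $(dx^2+dz^2)/z^2$ with $x\in\mathbb R^4$. We call $w=x^1+ix^2$ the longitudinal coordinate and $x^3,x^4$ the transverse ones. The two oppositely oriented lines lie at $z=0$:
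\begin{equation}\label{lines}
L_\pm:\quad w=u\,e^{\pm i\theta/2},\quad x^3=\pm L/2,\quad x^4=0,\qquad u\in\mathbb R,
\end{equation}
with $0<\theta<\pi$. As in \cite{JP}, the surface is found for infinite lines and then truncated to $|u|\le T$. The physical amplitude follows from
\begin{equation}\label{cont}
\theta\to-i\chi,\qquad T\to iT,
\end{equation}
where $\chi$ is the relative rapidity. At high energy $e^\chi\simeq s/M^2$, with $M$ the quark mass.

In conformal gauge, with worldsheet coordinates $(\tau,\sigma)$, the equations for $X=(x,z)$ are
\begin{equation}\label{eom}
\nabla\cdot\frac{\nabla x}{z^2}=0,\qquad
\Delta\log z+\frac{|\nabla x|^2}{z^2}=0,\qquad
(\partial x)^2+(\partial z)^2=0,
\end{equation}
where $\partial=\partial_\tau-i\partial_\sigma$.

\subsubsection*{The cusp profile}

We need some properties of the known cusp solution \cite{DGO,DF}, which we derive in a convenient form. For $p>0$ define an even function $\rho(\sigma)>0$ and odd functions $\varphi(\sigma)$, $\xi(\sigma)$ by
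\begin{equation}\label{profile}
\rho'^2=C^2-\frac{p^2}{S^2},\qquad \varphi'=\frac p{S^2},\qquad \xi'=\frac p{C^2},
\end{equation}
where $C=\cosh\rho$ and $S=\sinh\rho$. The function $\rho$ has its minimum at $\sigma=0$ and diverges at $\sigma=\pm\sigma_0$. Put $W=Se^{i\varphi}$. We have $C'^2=C^4-C^2-p^2$, and differentiation gives
\begin{equation}\label{ode}
\begin{gathered}
C''=(2C^2-1)C,\qquad (\xi C)''=(2C^2-1)\,\xi C,\\
W''=2C^2W,\qquad (C'/C)'=C^2+p^2/C^2 .
\end{gathered}
\end{equation}
We define
\begin{equation}
\theta=2\varphi(\sigma_0),\qquad \Omega=2p\,\xi(\sigma_0)=p^2\int_{-\sigma_0}^{\sigma_0}\frac{d\sigma}{C^2}.
\end{equation}
The last identity in (\ref{ode}) then implies, for large $C_1$,
\begin{equation}\label{intC}
\int_{C\le C_1}C^2\,d\sigma=2C_1-\Omega+O(1/C_1).
\end{equation}

The profile is elliptic. In terms of a parameter $0<m<1/2$,
\begin{equation}
p=\frac{\sqrt{m(1-m)}}{1-2m},\qquad
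C=\sqrt{\frac{1-m}{1-2m}}\;\frac1{\cn\big(\sigma/\sqrt{1-2m}\,\big|\,m\big)} .
\end{equation}
Let $K(m)$, $E(m)$ be the complete elliptic integrals. Substituting $\cn=\cos\psi$ we get
\begin{align}
\sigma_0&=\sqrt{1-2m}\;K,\qquad \Omega=\frac{2\,[E-(1-m)K]}{\sqrt{1-2m}},\label{ell}\\
\theta&=2\sqrt{m(1-m)(1-2m)}\int_0^{\pi/2}
\frac{\cos^2\psi\;d\psi}{(m\cos2\psi+\sin^2\psi)\sqrt{1-m\sin^2\psi}} .\label{theta}
\end{align}

The derivative of $\theta$ is simple. Consider $J(p)=2\int\sqrt{C^2-p^2/S^2}\,d\rho$, integrated from the turning point to $C=C_1\to\infty$, with $2C_1$ subtracted. Differentiating under the integral gives $J'=-\theta$, while (\ref{profile}) and (\ref{intC}) give $J=-\Omega-p\theta$. Hence $d\Omega=-p\,d\theta$. Since $d[E-(1-m)K]/dm=K/2$, it follows that
\begin{equation}\label{dtheta}
d\Omega=-p\,d\theta,\qquad
\frac{d\theta}{dm}=-\frac{2E-K}{\sqrt{m(1-m)(1-2m)}} .
\end{equation}
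The combination
\begin{equation}\label{2EK}
2E-K=\int_0^{\pi/2}\frac{1-2m\sin^2\psi}{\sqrt{1-m\sin^2\psi}}\,d\psi
\end{equation}
is positive for $m\le1/2$. By (\ref{theta}), $\theta\to\pi$ as $m\to0$ and $\theta\to0$ as $m\to1/2$. Each angle in $(0,\pi)$ therefore corresponds to exactly one $m$.

The cusp with opening angle $\theta$ is
\begin{equation}\label{cusp}
z=\frac{a\,e^\tau}{C},\qquad w=a\,e^\tau\,\frac WC,\qquad x^3=x^4=0,
\end{equation}
with $a>0$. Its anomalous dimension is $-\sqrt\lambda\,\Omega/2\pi$.

\subsubsection*{A dual conformal transformation}

The first equation in (\ref{eom}) allows one to define dual coordinates by
\begin{equation}\label{dual}
\partial_\sigma y=\frac{\partial_\tau x}{z^2},\qquad
\partial_\tau y=-\frac{\partial_\sigma x}{z^2},\qquad r=\frac1z .
\end{equation}
They obey $\nabla\cdot(\nabla y/r^2)=0$, $\Delta\log r=|\nabla y|^2/r^2$ and $(\partial y)^2=(\partial r)^2$. These are the string equations in the metric $(dr^2-dy^2)/r^2$. Conversely, any solution of them gives a solution of (\ref{eom}). The dual metric has the isometries
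\begin{equation}\label{sct}
r\to\frac rD,\quad y\to\frac{y+b\,h}{D},\qquad
h=y^2-r^2,\quad D=1+2b\cdot y+b^2h ,
\end{equation}
and the inverse transformation is obtained from $b\to-b$.

For the cusp, (\ref{ode}) gives $y^1+iy^2=e^{-\tau}(CW'-C'W)/a$ and $y^3=y^4=0$. From (\ref{profile}) we find $|CW'-C'W|^2=C^2+p^2$, so that
\begin{equation}
h=p^2e^{-2\tau}/a^2 .
\end{equation}
This does not depend on $\sigma$. If $b$ is transverse, $D$ is therefore finite on the edges $\sigma=\pm\sigma_0$, and they remain at $z=0$.

Take $b$ along $x^3$, and shift $\tau$ so that $a=p|b|\equiv\ell/2$. Then $D=1+e^{-2\tau}$ and the new radial coordinate is $zD$. Integrating (\ref{dual}) for the new $x$ gives the surface below.

\subsubsection*{Helicoid geometry}

The generalized helicoid is
\begin{equation}\label{hel}
\boxed{\;z=\ell\,\frac{\cosh\tau}{\cosh\rho},\qquad
w=\ell\,\sinh\tau\,\tanh\rho\;e^{i\varphi},\qquad
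x^3=\ell\,\xi,\qquad \ell=\frac{pL}{\Omega}\;}
\end{equation}
with $x^4=0$, $\tau\in\mathbb R$ and $|\sigma|<\sigma_0$. At $\sigma=\pm\sigma_0$ we have $z=0$, $w=\ell\sinh\tau\,e^{\pm i\theta/2}$ and $x^3=\pm L/2$. The boundary is thus exactly (\ref{lines}).

Let us verify (\ref{eom}) directly, without using the duality. With flat scalar products in $(x,z)$, one has $\partial_\tau X\cdot\partial_\sigma X=0$ and
\begin{align*}
\ell^{-2}|\partial_\tau X|^2&=\frac{\sinh^2\tau+S^2\cosh^2\tau}{C^2},\\
\ell^{-2}|\partial_\sigma X|^2&=\cosh^2\tau\,\frac{S^2\rho'^2}{C^4}
+\sinh^2\tau\Big(\frac{\rho'^2}{C^4}+\frac{p^2}{S^2C^2}\Big)+\frac{p^2}{C^4}.
\end{align*}
By (\ref{profile}), both equal $\cosh^2\tau-C^{-2}$. The constraint is therefore satisfied, and the induced metric is
\begin{equation}\label{ind}
ds^2=U\,(d\tau^2+d\sigma^2),\qquad U=C^2-\sech^2\tau>0 .
\end{equation}
Next consider the three functions
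\[
\ell/z=C\sech\tau,\qquad w/z=W\tanh\tau,\qquad x^3/z=\xi C\sech\tau .
\]
We have $\partial_\tau^2\sech\tau=(1-2\sech^2\tau)\sech\tau$ and $\partial_\tau^2\tanh\tau=-2\sech^2\tau\tanh\tau$. Together with (\ref{ode}), this shows that each of the three solves $\Delta F=2UF$. Consequently
\begin{align*}
\nabla\cdot\frac{\nabla x}{z^2}&=\frac1z\,\Delta\frac xz-\frac xz\,\Delta\frac1z=0,\\
\Delta\log z&=\frac{|\nabla z|^2}{z^2}-z\,\Delta\frac1z=\frac{|\nabla z|^2}{z^2}-2U=-\frac{|\nabla x|^2}{z^2},
\end{align*}
which completes the check.

The surface is embedded, because $x^3$ determines $\sigma$ and $w$ then determines $\tau$. Each section at fixed $x^3$ is a hyperbola in a vertical half-plane. The projection onto the boundary is ruled by straight lines, as was assumed in \cite{JP,GPS}. However, the pitch $d\varphi/dx^3=C^2/(\ell S^2)$ is not constant, so the solution lies outside the variational family used there.

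\subsubsection*{The area}

We keep the part of the surface with $\ell\,|\sinh\tau|\le T$ and $z\ge\epsilon$. The second condition reads $C\le\ell\cosh\tau/\epsilon$. By (\ref{intC}) and (\ref{ind}),
\[
\int U\,d\sigma=\frac{2\ell\cosh\tau}{\epsilon}-\Omega-2\sigma_0\sech^2\tau+O(\epsilon).
\]
The first term integrates to the perimeter divergence $4T/\epsilon$, which is subtracted as usual \cite{wilson}. We are left with
\begin{equation}\label{area}
\boxed{\;\Area=-2\Omega\,\arsh\frac T\ell-\frac{4\sigma_0\,T}{\sqrt{T^2+\ell^2}}\;}
\end{equation}
for all $\theta$, $L$ and $T$. For $T\gg\ell$ this gives
\begin{equation}\label{W}
\tilde A=\Big(\frac{2\Omega\,T}{p\,L}\Big)^{\sqrt\lambda\,\Omega/\pi}
\exp\Big(\frac{2\sqrt\lambda}{\pi}\sqrt{1-2m}\;K\Big).
\end{equation}
The power of $T/L$ is the contribution of the two cusps identified in \cite{GPS}. The remaining factors require the full surface. Their normalization is a natural one: at large $T$ the truncation curves approach the hemisphere $x^2+z^2=T^2$, and the subtracted area of a cusp between two concentric hemispheres is a pure logarithm.

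The limit $\theta\to0$ provides a check. As $m\to1/2$, eqs.~(\ref{ell}) and (\ref{dtheta}) give $\sigma_0\to0$, $\ell\theta\to L$ and
\[
\Omega\theta\to c\equiv2(2E-K)^2\big|_{m=1/2}=\frac{8\pi^3}{\Gamma(1/4)^4}.
\]
Then (\ref{area}) becomes $-c\int_{-T}^Tdu/\sqrt{L^2+\theta^2u^2}$. This is the static potential of \cite{wilson} integrated along the lines, with the correct coefficient.

The construction also allows the lines to sit at different points of $S^5$. Let an angle on a great circle be $j\sigma$, with $|j|<p$, and replace (\ref{profile}) by
\[
\rho'^2=C^2-j^2-p^2/S^2,\qquad \varphi'=p/S^2,\qquad \xi'=\sqrt{p^2-j^2}/C^2 .
\]
The same verification goes through, now with $\Delta F=(2U-j^2)F$, and the total induced metric is still (\ref{ind}). Eqs.~(\ref{hel}) and (\ref{area}) hold with $\Omega=(p^2-j^2)\int d\sigma/C^2$ and $\ell=L\sqrt{p^2-j^2}/\Omega$. In what follows $j=0$.

\section{Uniqueness of the helicoid}

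A minimal surface problem can have several solutions, so we must ask whether (\ref{hel}) has competitors. A disc with two points removed from its boundary is conformally a strip, and we may choose its half-width to be $\sigma_0$. Consider any solution $X$ of (\ref{eom}) on this strip, with $z>0$ in the interior and with the following properties.

\begin{itemize}
\item[(a)] $X$ is smooth up to the edges $\sigma=\pm\sigma_0$. There $z=0$, $\partial_\sigma z\ne0$ and $x\in L_\pm$.
\item[(b)] The ends are cusp-like. As $\tau\to\pm\infty$, $e^{-|\tau|}(w,x^3,x^4,z)$ converges, uniformly in $\sigma$ and with its derivatives, to a positive multiple of $(\pm W/C,0,0,1/C)$.
\end{itemize}

The surface (\ref{hel}) has these properties. We will show that {\em every such solution equals (\ref{hel}), up to a shift of $\tau$}. No symmetry or stability is assumed.

\subsubsection*{The dual surface near the edges and ends}

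Let $\delta$ be the worldsheet distance to one edge and $n$ the direction of the corresponding line. Put $u=n\cdot x$, and let $x^\perp$ be the displacement from the line. The first equation in (\ref{eom}) reads $z\Delta x=2\nabla z\cdot\nabla x$. On the edge it gives $\partial_\sigma x=0$. Writing $z=z_1\delta+\dots$ and $x^\perp=x_2\delta^2+\dots$, its next order is $2z_1x_2=4z_1x_2$. Hence $x^\perp=O(\delta^3)$.

The constraint now becomes
\[
(\partial u+i\partial z)(\partial u-i\partial z)=O(\delta^4).
\]
The two factors cannot both vanish on the edge, because $\partial_\sigma z\neq0$. So one of them is $O(\delta^4)$. Inserting these estimates in (\ref{dual}) we find, for a sign $\kappa=\pm1$,
\begin{equation}\label{edge}
\nabla y^\perp=O(e^{-|\tau|}),\qquad
\nabla(n\cdot y-\kappa r)=O(\delta^2e^{-|\tau|}).
\end{equation}
Here $y^\perp$ is the part of $y$ orthogonal to $n$, and the uniform dependence on $\tau$ follows from (b). Away from the edges, $r$ and $\nabla y$ are $O(e^{-|\tau|})$.

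Thus, at fixed interior $\sigma$, $y$ has limits as $\tau\to\pm\infty$, and they do not depend on $\sigma$. We choose the limit at $+\infty$ to be $0$ and call the other one $Q$. By (\ref{edge}), $n\cdot y-\kappa r$ is constant along the edge. Comparing the two ends shows that the constant is zero and that $n\cdot Q=0$. This holds for both lines, so $Q$ is transverse.

Now write
\[
h=(n\cdot y-\kappa r)(n\cdot y+\kappa r)+|y^\perp|^2 .
\]
The first factor is $O(\delta^3e^{-|\tau|})$ and the second is $O(\delta^{-1}e^{-|\tau|})$. Therefore $h$ and $\nabla h$ are bounded up to the edges, and they are $O(e^{-2\tau})$ as $\tau\to+\infty$. In the same way $h_-=(y-Q)^2-r^2$ and its gradient are $O(e^{2\tau})$ as $\tau\to-\infty$.

\subsubsection*{Reduction to a cusp}

By (\ref{dual}), each component of $y$ solves $\nabla\cdot(z^2\nabla f)=0$. So does $h$, because
\[
\nabla\cdot(z^2\nabla h)=2z^2|\nabla y|^2+2\Delta\log z=0 .
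\]
This equation has a maximum principle. Suppose that $f$ and $\nabla f$ are bounded and that $f$ has uniform limits at the two ends. If $f_0$ exceeds both limits, $(f-f_0)_+$ vanishes at large $|\tau|$. Multiply the equation by this function and integrate by parts. The edges do not contribute, since $z=0$ there. We get $\int z^2|\nabla(f-f_0)_+|^2=0$, so $f\le f_0$. Applying the same argument to $-f$ shows that $f$ lies between its two limits.

The function $h-Q\cdot y$ vanishes at both ends, and so does any transverse component of $y$ orthogonal to $Q$. All of these therefore vanish identically. If $Q$ were zero, then $y^3\equiv0$ and $x^3$ would be constant, contradicting $L>0$. We conclude that
\begin{equation}
h=Q\cdot y,\qquad Q\neq0 .
\end{equation}

Apply (\ref{sct}) with $b=-Q/Q^2$. Then
\[
D=1-\frac{h}{Q^2}=\frac{h_-}{Q^2},\qquad y+bh=y_\parallel ,
\]
where $y_\parallel$ is the longitudinal part of $y$. The limits of $D$ are $0$ and $1$. Hence $0\le D\le1$, and $D>0$ in the interior by the strong maximum principle. Dualizing back, we obtain a solution $\tilde X$ of (\ref{eom}) contained in Euclidean $AdS_3$:
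\[
\tilde z=zD,\qquad
\partial_\tau\tilde x=D\,\partial_\tau x_\parallel-z^2y_\parallel\,\partial_\sigma D,\qquad
\partial_\sigma\tilde x=D\,\partial_\sigma x_\parallel+z^2y_\parallel\,\partial_\tau D .
\]
The terms containing $y_\parallel$ are $O(\delta e^{-|\tau|})$, because $zy_\parallel$ is bounded and $\nabla D=O(e^{-2|\tau|})$. This has three consequences.

\begin{itemize}
\item[(i)] As $\tau\to-\infty$, $\tilde z$ and $\nabla\tilde x$ are $O(e^\tau)$. This end shrinks to a boundary point, which we take as the origin.
\item[(ii)] On the edges $\partial_\tau\tilde x=D\,\partial_\tau x$. They are mapped onto the rays $\arg w=\pm\theta/2$.
\item[(iii)] As $\tau\to+\infty$, $\tilde X-X$ is bounded in the coordinates $(w,z)$. So $e^{-\tau}\tilde X$ tends to a multiple of the cusp profile.
\end{itemize}

\subsubsection*{Rigidity of the cusp}

Consider the cusp surfaces bisected by the positive $x^1$ axis, with all opening angles in $(0,2\pi)$. Angles above $\pi$ are obtained by reflection, and the angle $\pi$ is a vertical half-plane. By (\ref{profile}), their traces on the unit hemisphere are geodesics of the metric $C^2(d\rho^2+S^2d\varphi^2)$. They are precisely the geodesics orthogonal to the symmetry axis. The metric is complete and has curvature $-(2+C^{-2})/C^2<0$, so these geodesics foliate the hemisphere.

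Let $\Theta$ be the opening angle of the cusp through a given point. It is invariant under dilatations, and its level sets are minimal surfaces. It extends continuously to $z=0$, away from the vertex, where it equals $2|\arg w|$. Let $\Theta_\beta$ be the same function with the vertex moved to $w=\beta\in\mathbb R$.

For $\beta>0$ we have $\Theta_\beta>\theta$ on the two rays, including the origin. By (iii), $\Theta_\beta(\tilde X)\to\theta$ as $\tau\to+\infty$. If $\Theta_\beta(\tilde X)$ took a value below $\theta$, it would attain its minimum in the interior. The surface would then touch a minimal surface from one side. By the maximum principle for minimal surfaces, which also holds at branch points, it would be contained in that surface. This contradicts (ii), so $\Theta_\beta(\tilde X)\ge\theta$. For $\beta<0$ the same argument gives $\Theta_\beta(\tilde X)\le\theta$. Letting $\beta\to0$, we find that $\tilde X$ lies in the cusp surface of angle $\theta$.

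In the coordinates of (\ref{cusp}), $\tilde X$ is thus a proper holomorphic map of the strip to itself. On the unit disc such a map is a finite Blaschke product. The boundary point $\tau=+\infty$ has a single preimage, so the degree is one. The map fixes both ends and is therefore a shift of $\tau$.

Hence $\tilde X$ is the cusp (\ref{cusp}). Its dual coordinate $y_\parallel/D$ vanishes at $\tau=+\infty$, so it is the one used in section {\bf 2}. Undoing the transformation repeats the construction of that section with the transverse vector $b=Q/Q^2$. The lines (\ref{lines}) fix the direction of $b$, the scale $\ell$ and the position of the surface. We recover (\ref{hel}), as claimed.

\section{Analytic continuation and scattering amplitudes}

The area is an explicit function of $m$. To perform (\ref{cont}) we must invert $\theta(m)$ in the complex plane and make sure that no singularity is met on the way.

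\subsubsection*{Continuation in the angle}

The functions $\theta,\Omega,p,\sigma_0$ extend holomorphically from $(0,1/2)$ to $\im m>0$. For large $m$ we have $K\simeq\log(-16m)/(2\sqrt{-m})$ and $E\simeq\sqrt{-m}$, so (\ref{dtheta}) gives $d\theta/dm\simeq-i\sqrt2/m$. More precisely,
\begin{equation}\label{large}
\theta=\pi-i\Big[\sqrt2\,\log(-16m)-2\log(1+\sqrt2)\Big]+O\Big(\frac{\log|m|}{|m|}\Big),
\end{equation}
uniformly in the closed half-plane. The real part of the constant is fixed by (\ref{dtheta}), since $\re\theta=\pi$ for $m<0$. For the imaginary part we insert in (\ref{theta}) the identity
\[
\frac{\cos^2\psi}{m\cos2\psi+\sin^2\psi}=\frac1m\Big[1+\frac{(m-1)\sin^2\psi}{m\cos2\psi+\sin^2\psi}\Big].
\]
As $m\to-\infty$ this yields
\[
\im\theta\simeq-2\sqrt2\,\Big[\sqrt{-m}\,K+{\rm P}\!\!\int_0^{\pi/2}\frac{\sin\psi}{\cos2\psi}\,d\psi\Big],
\]
and the principal value equals $-\log(1+\sqrt2)/\sqrt2$.

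Let us now follow $\theta$ along the real $m$ axis, approached from above, using (\ref{dtheta}).

\begin{itemize}
\item[(i)] For $m<0$, $\theta$ moves monotonically up the line $\re\theta=\pi$, from $\pi-i\infty$ to $\pi$.
\item[(ii)] For $0<m<1/2$, it runs along the real axis from $\pi$ to $0$.
\item[(iii)] For $1/2<m<1$, $\theta=-i\chi(m)$ with
\begin{equation}\label{chi}
\chi(m)=\int_{1/2}^m\frac{(2E-K)\,dm}{\sqrt{m(1-m)(2m-1)}} .
\end{equation}
Here $2E-K$ decreases from a positive value to $-\infty$, so it has a single zero $m_c\approx0.826$. Thus $\chi$ rises to a maximum $\chi_c=\chi(m_c)\approx1.0$ and then falls.
\item[(iv)] For $m>1$, $d\theta/dm=(2E-K)/\sqrt{m(m-1)(2m-1)}$. A change of variable in (\ref{2EK}) gives
\[
\re(2E-K)=\int_0^{\pi/2}\frac{\cos2\psi\;d\psi}{\sqrt{m-\sin^2\psi}}<0,
\]
because the weight multiplying $\cos2\psi$ is increasing. So $\re\theta<0$ on this whole piece.
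\end{itemize}

Take a point $\theta_*$ in the half-strip $0<\re\theta<\pi$, $\im\theta<0$, or a point $\theta_*=-i\chi$ with $\chi>\chi_c$. Consider the image of the boundary of a large half-disc in the $m$ plane. By (i)--(iv) and (\ref{large}), it avoids $\theta_*$ and crosses the horizontal half-line to the right of $\theta_*$ exactly once, upwards. By the argument principle, $\theta_*$ has exactly one preimage with $\im m>0$, and that preimage is simple. Hence $m(\theta)$ is holomorphic in the half-strip. On the physical axis it runs along $(1/2,m_c]$ for $\chi\le\chi_c$ and then enters the upper half-plane.

It remains to examine the scale
\begin{equation}\label{scale}
\ell=\frac{L\sqrt{1-m}}{2I\sqrt m\,\sqrt{1-2m}},\qquad
I=\int_0^{\pi/2}\frac{\cos^2\psi\;d\psi}{\sqrt{1-m\sin^2\psi}} .
\end{equation}
Since $\re I>0$ for $\im m>0$, $\ell$ has no zeros or poles there, and $\log\ell$ is single-valued. The only other branch points of (\ref{area}) are at $T=\pm i\ell$. They are the exact counterparts of those whose monodromy introduced an integer ambiguity in \cite{JP}. They are never encircled if $|T|>|\ell|$ along the path.

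We conclude that, at large $T$, {\em the continuation (\ref{cont}) is the same for all paths in the half-strip}. By complex conjugation the area is also analytic in the upper half-strip. The quark-quark amplitude is obtained there, at $\theta=\pi+i\chi$ \cite{megg,GPS}.

\subsubsection*{Elastic/inelastic transition}

For $\chi\le\chi_c$ put $\nu=\sqrt{2m-1}$, so that $\sqrt{1-2m}=-i\nu$. Then $\Omega=i|\Omega|$, $\ell=i|\ell|$ and $\sigma_0=-i\nu K$. After $T\to iT$ the amplitude is a pure phase:
\begin{equation}\label{phase}
\tilde A=\exp\bigg\{\frac{i\sqrt\lambda}{\pi}\bigg[\,|\Omega|\arsh\frac{T}{|\ell|}-\frac{2\nu K\,T}{\sqrt{T^2+|\ell|^2}}\bigg]\bigg\}.
\end{equation}
The surface itself becomes real. Set $\sigma=-i\nu v$, $x^1=ix^0$ and $\hat C=\sqrt{1-m}/(\nu\cn v)$, with $|v|<K$. Then (\ref{hel}) reads
\begin{equation}
\begin{gathered}
z=|\ell|\,\frac{\cosh\tau}{\hat C},\qquad
x^0\pm x^2=|\ell|\sinh\tau\,\sqrt{1+\hat C^{-2}}\;e^{\pm\eta},\\
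\eta=\nu|p|\int_0^v\frac{dv}{1+\hat C^2},\qquad
x^3=\nu|p\,\ell|\int_0^v\frac{dv}{\hat C^2}.
\end{gathered}
\end{equation}
The induced metric is $(\hat C^2+\sech^2\tau)(-d\tau^2+\nu^2dv^2)$. This is a smooth timelike string joining a quark and an antiquark that pass each other at distance $L$. At late times it approaches the scaling solution of Lin and Shuryak \cite{LS}, who found a maximal rapidity in that setting.

For $\chi>\chi_c$ we have $\im m>0$. Since $1+4p^2=(1-2m)^{-2}$, $p$ can be real only for real $m$. Also $p\simeq\sqrt m$ near $m=0$, so $\im p>0$ throughout the upper half-plane. From (\ref{dtheta}),
\begin{equation}
\re\Omega=-\int_{\chi_c}^\chi\im p\;d\chi<0 .
\end{equation}
Thus $|\tilde A|\propto(L/T)^{\sqrt\lambda\,|\re\Omega|/\pi}$, and the amplitude is absorptive for all $\chi>\chi_c$. The inelasticity appears on the sheet selected by the Euclidean solution and does not involve the ultraviolet cut-off.

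\subsubsection*{Reggeization in quark-antiquark scattering}

At high energy $|m|$ grows like $e^{\chi/\sqrt2}$. Up to corrections that vanish as a power of $1/s$, eqs.~(\ref{ell}) and (\ref{large}) give
\begin{equation}\label{asy}
p=\frac i2,\qquad \Omega=-\frac\Lambda2,\qquad \sigma_0=\sqrt2+\frac\Lambda2,
\end{equation}
where
\begin{equation}
\Lambda=\chi-i\pi-2\sqrt2+2\log(1+\sqrt2).
\end{equation}
The term of $\Omega$ linear in $\chi$ is the known large-angle behaviour of the cusp \cite{kru}. On the branch fixed by (\ref{scale}) we have $\Omega/p=e^{i\pi/2}\Lambda$. After $T\to iT$ the area becomes
\begin{equation}\label{areaR}
\Area=\Lambda\Big[\log\frac{2T\Lambda}{L}+i\pi-2\Big]-4\sqrt2 .
\end{equation}
For quark-quark scattering the same formulae hold with both terms $i\pi$ omitted.

Eq.~(\ref{areaR}) contains a term $\log s\,\log\log s$, which is not of Regge form. Let us see how it disappears in momentum space. Put $\gamma=\sqrt\lambda\,\Omega/2\pi$. The Fourier transform of $L^{-2\gamma}$ converges for $1/4<\re\gamma<1$ and is defined elsewhere by continuation in $\gamma$. From (\ref{amp}) and (\ref{W}) we get, at any rapidity,
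\begin{equation}\label{mom}
A(s,t)=\frac{2is}{-t}\;\frac{\Gamma(1-\gamma)}{\Gamma(\gamma)}\;
e^{2\sqrt\lambda\,\sigma_0/\pi}\,\Big(\frac{iT\Omega\sqrt{-t}}{p}\Big)^{2\gamma}.
\end{equation}

In the Regge limit $G\equiv-\gamma=\sqrt\lambda\,\Lambda/4\pi$ is large, with $\im G=-\sqrt\lambda/4$. The reflection formula and Stirling's formula give
\[
\frac{\Gamma(1+G)}{\Gamma(-G)}\simeq-2G\,\Big(\frac Ge\Big)^{2G}\sin\pi G
\simeq iG\,\Big(\frac Ge\Big)^{2G}e^{i\pi G}.
\]
By (\ref{asy}), the last two factors of (\ref{mom}) equal
\[
e^{2\sqrt{2\lambda}/\pi}\,e^{4G}\,e^{-2\pi iG}\,\big(T\Lambda\sqrt{-t}\,\big)^{-2G}.
\]
The factor $\Lambda^{-2G}$ comes from the finite part of the area, and it cancels the energy dependence of the base of $G^{2G}$. We obtain
\begin{equation}\label{regge}
A(s,t)\simeq\frac{2sG}{t}\;e^{2\sqrt{2\lambda}/\pi}\,\Big(\frac{e^{-i\pi}s}{s_0}\Big)^{\alpha(t)-1},
\end{equation}
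where
\begin{equation}\label{traj}
\alpha(t)=1-\frac{\sqrt\lambda}{4\pi}\Big[\log\frac{-t}{\mu^2}+i\pi\Big],\qquad
\mu=\frac{e\sqrt\lambda}{4\pi T},\qquad
s_0=\frac{e^{2\sqrt2}\,M^2}{(1+\sqrt2)^2}.
\end{equation}

The Fourier integral probes $L\sim2|G|/\sqrt{-t}$, so the condition $T\gg|\ell|$ amounts to $-t\gg\mu^2$. The $i\pi$ in the trajectory is produced by the rotation $T\to iT$ of the infrared cut-off. Only the terms proportional to $\sqrt\lambda$ in $\log A$ are predictions of the classical approximation. In particular, fluctuations may modify the prefactor $2G$ and add terms of order $\lambda^0$ to $\alpha(t)$.

The coefficient of $\log(-t)$ agrees with \cite{GPS,AM}. The exact surface supplies what the cusps alone cannot: the relation between $\mu$ and the length of the Wilson lines, and the residue. It also explains why the cusp anomalous dimension controls the trajectory. The scattering worldsheet is a dual conformal image of the cusp, which is the string counterpart of the field theory argument of \cite{henn}.

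\section{Conclusions and outlook}

We have solved, for $AdS_5$, the minimal surface problem posed in \cite{JP}. The generalized helicoid is (\ref{hel}), and it is the only disc solution with cusp-like ends. Its area (\ref{area}) is exact in the angle, the impact parameter and the infrared cut-off.

The variational estimate of the conformal amplitude in \cite{JP} is thereby replaced by a closed formula, free of the ultraviolet cut-off and of undetermined integers. The amplitude is the pure phase (\ref{phase}) up to the rapidity at which $2E=K$, and it is absorptive beyond. At high energy it takes the Regge form (\ref{regge}).

Our results have definite limits. We have proved uniqueness in the class (a)--(b), but we have not given a separate proof that the surface is an absolute minimum of the area. The Minkowskian amplitude was defined by continuing the Euclidean saddle, as in \cite{JP}. A direct real-time path integral may contain further complex saddles, as happens for a single cusp \cite{soft}. Finally, the construction uses the self-duality of AdS, and it does not solve the problem in confining backgrounds.

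The solution does give a hint about the confining case. At high energy the size of its central region is $|\ell|\simeq L/\log s$. This suggests that a confinement scale $R_0$ starts to affect that region at $L\sim R_0\log s$, rather than at $L\sim R_0$. Establishing this would require a calculation in the deformed geometry.

Another natural step is the one-loop correction. The conformal factor (\ref{ind}) is a sum of a function of $\sigma$ and a function of $\tau$. The fluctuation operator in the $x^4$ direction, $-\Delta+2U$, therefore separates into a Lam\'e and a P\"oschl--Teller operator. If the remaining modes are equally simple, the prefactor of (\ref{regge}) should be calculable.

\end{document}
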